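\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\p}{{\mathbb P}}
\newcommand{\e}{{\mathbb E}}
\newcommand{\D}{{\mathrm d}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Mp}{{\mathcal M}_+}
\newcommand{\mat}[1]{\boldsymbol{#1}}
\newcommand{\ba}{\boldsymbol{\alpha}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}

\begin{document}
\title[The supremum over a matrix-exponential time horizon]{The supremum of a one-sided L\'evy process over a matrix-exponential time horizon: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bladt and Ivanovs showed that the supremum of a spectrally-negative L\'evy process over an independent matrix-exponential time horizon is again matrix-exponential. They also characterized its generator as the unique solution of a matrix equation involving the Laplace exponent.
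We prove this theorem from the L\'evy--Khintchine formula, the Markov property and dominated convergence, without functional calculus or a study of complex roots.
Existence and uniqueness of the solution are two limits of one identity: the level tends to infinity in the first, and the time in the second.
\end{abstract}

\maketitle

\section{Introduction}
First passage problems for a spectrally-negative L\'evy process, such as the surplus of an insurer, are easiest to solve over an independent exponential time horizon.
If the horizon has rate $q$, then the supremum is exponential with rate $\Phi(q)$, the positive root of $\psi(\cdot)=q$, where $\psi$ is the Laplace exponent.
Erlang and other phase-type (PH) horizons give more freedom in modeling, see~\cite{usabel,WH_PH}.
Such a horizon is the lifetime of a Markov chain, and the root is then replaced by the solution of a matrix equation.
Equations of this kind were treated by martingale methods in~\cite{rogers,pistorius} and by Jordan chains in~\cite{jordan}.

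A matrix-exponential (ME) horizon need not come from a Markov chain.
The main result of Bladt and Ivanovs~\cite[Thm.\ 3]{BI} states that the description of the supremum remains valid nevertheless.
Their proof continues the classical identities analytically in~$q$.
It then shows, with the help of a stopped exponential martingale, that $\Phi(q)$ is the only root of $\psi(\cdot)=q$ in the right half-plane~\cite[Lem.\ 2]{BI}.
Finally, these facts are transferred to matrices by the spectral mapping, composition and integration rules of functional calculus~\cite[Lem.\ 1]{BI}.

In this paper we prove the same theorem, under the same assumptions, directly from the two L\'evy--Khintchine formulas needed to state it.
We use no information about the roots of $\psi$, not even the classical relation $\psi(\Phi(q))=q$ for $q>0$.
The lemma on complex roots comes out as the one-dimensional case.
The results of~\cite{BI} on scale functions and the Wiener--Hopf factorization are not considered here.

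Several ingredients have earlier sources.
Our identity~\eqref{eq:key} is a matrix form of Wald's identity, and letting time tend to infinity in it is the classical argument applied to scalars in the appendix of~\cite{BI}.
The closest work in method is that of Pistorius~\cite[Thm.\ 2]{pistorius}, which extends Rogers~\cite{rogers}.
There both the matrix equation and its uniqueness among generator matrices are obtained from It\^o's formula for a Markov-modulated process.
Here the chain is replaced by a matrix exponential, and the use of It\^o's formula to derive the equation is replaced by a limit in the level.
Restarting a process to get an equation for a passage time transform is familiar from the busy period equation~\cite{kendall}.

The rest of this section fixes the notation.
Section~\ref{sec:toolkit} explains the idea and writes the L\'evy--Khintchine formulas for matrix arguments.
Section~\ref{sec:sup} contains the theorem, its proof and two consequences.

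\subsection{Matrix-exponential distributions}
Let $\Mp$ be the set of complex $p\times p$ matrices with all eigenvalues in $\C_+=\{z\in\C:\Re(z)>0\}$, and let $\|\cdot\|$ be the operator norm.
Recall that
\begin{equation}\label{eq:stable}
\mat M\in\Mp\quad\Longleftrightarrow\quad e^{-\mat Ms}\to\mat 0\ \text{ as }s\to\infty.
\end{equation}
For such $\mat M$ we put $e^{-\mat M\infty}=\mat 0$, so that $e^{-\mat Ms}$ is bounded and continuous in $s\in[0,\infty]$.

We write $T\sim{\rm ME}(\ba,\mat T,\mat t)$ if $T$ has density $\ba e^{\mat Ts}\mat t$, $s\geq 0$.
The row vector $\ba$, the matrix $\mat T$ and the column vector $\mat t$ are real, and $-\mat T\in\Mp$ as in~\cite{BI}.
With $\mat l=(-\mat T)^{-1}\mat t$, integration gives
\begin{equation}\label{eq:tail}
\p(T>s)=\ba e^{\mat Ts}\mat l,\qquad s\in[0,\infty].
\end{equation}
The defective case $\ba\mat l<1$ is allowed. In that case every event involving $T$ is understood to be intersected with $\{T<\infty\}$.

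\subsection{L\'evy processes}
Let $X$ be a L\'evy process with $X_0=0$ which has no positive jumps and is not a.s.\ non-increasing.
The L\'evy--Khintchine formula reads
\begin{equation}\label{eq:psi}
\e e^{\theta X_t}=e^{\psi(\theta)t},\qquad
\psi(\theta)=\tfrac12\sigma^2\theta^2+\gamma\theta+\int_{-\infty}^0\big(e^{\theta y}-1-\theta y\ind{|y|<1}\big)\nu(\D y),
\end{equation}
where $\sigma\geq0$, $\gamma\in\R$ and $\int(1\wedge y^2)\nu(\D y)<\infty$.

Put $\overline X_t=\sup_{s\leq t}X_s$ and $\tau_x^+=\inf\{t\geq0:X_t>x\}$ for $x\geq 0$.
Since the paths are c\`adl\`ag, $\tau_x^+>0$ for $x>0$ and $\tau_x^+\to\infty$ as $x\to\infty$.
Since there are no positive jumps, $X_{\tau_x^+}=x$ on $\{\tau_x^+<\infty\}$.
The process $(\tau_x^+)_{x\geq0}$ is a possibly killed subordinator~\cite[Thm.\ VII.1]{bertoin}, and $\Phi$ is defined by its L\'evy--Khintchine formula
\begin{equation}\label{eq:Phi}
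\e e^{-\theta\tau_x^+}=e^{-\Phi(\theta)x},\qquad
\Phi(\theta)=\overline q+\overline d\theta+\int_0^\infty\big(1-e^{-\theta y}\big)\overline\nu(\D y),
\end{equation}
where $\overline q,\overline d\geq0$ and $\int(1\wedge y)\overline\nu(\D y)<\infty$.
We take~\eqref{eq:psi} and~\eqref{eq:Phi} in their standard form, valid for all $\theta\in\C_+$, see~\cite[Thm.\ 25.17]{sato}.

\section{The toolkit}\label{sec:toolkit}
\subsection{The basic idea}
Consider the following condition on a matrix $\mat M\in\Mp$:
\begin{equation}\label{eq:key}
\mat I=e^{\mat Tt}\,\e\big(e^{\mat MX_t};\tau_x^+>t\big)+\e\big(e^{\mat T\tau_x^+};\tau_x^+\leq t\big)\,e^{\mat Mx},\qquad t,x\geq0.
\end{equation}
As $x\to\infty$ only the first term survives, and the condition becomes $\psi(\mat M)=-\mat T$.
As $t\to\infty$ only the second term survives, and it becomes $\mat M=\Phi(-\mat T)$.
Conversely, each of these two equations implies~\eqref{eq:key} by the Markov property.
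The two equations are therefore equivalent, which gives both existence and uniqueness.
These steps are carried out in Section~\ref{sec:sup}.

\subsection{Matrix arguments}
For $\mat M\in\Mp$ we substitute $\mat M$ for $\theta$ in the two exponents:
\begin{align}
\psi(\mat M)&=\tfrac12\sigma^2\mat M^2+\gamma\mat M+\int_{-\infty}^0\big(e^{\mat My}-\mat I-\mat My\ind{|y|<1}\big)\nu(\D y),\label{eq:psiM}\\
\Phi(\mat M)&=\overline q\mat I+\overline d\mat M+\int_0^\infty\big(\mat I-e^{-\mat My}\big)\overline\nu(\D y).\label{eq:PhiM}
\end{align}
The same substitution is allowed in the expectations.
For $\Phi$ this is the finite-dimensional case of Phillips' subordination theorem~\cite{phillips}, but a direct argument covers both cases.

\begin{lemma}\label{lem:LK}
For $\mat M\in\Mp$ and $t,x\geq0$ the following expectations exist and satisfy
\[\e e^{\mat MX_t}=e^{\psi(\mat M)t},\qquad \e e^{-\mat M\tau_x^+}=e^{-\Phi(\mat M)x}.\]
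\end{lemma}
\begin{proof}
If $\mat M$ is diagonalizable, these are~\eqref{eq:psi} and~\eqref{eq:Phi} in a basis of eigenvectors.
In general, take diagonalizable $\mat M_n\in\Mp$ with $\mat M_n\to\mat M$, and let $c=\sup_n\|\mat M_n\|$.
By~\eqref{eq:stable} there is $s>0$ with $\|e^{-\mat Ms}\|<1$.
For large $n$ we then have $\|e^{-\mat M_ns}\|<1$, and so
\[\|e^{\mat M_ny}\|\leq e^{c\max(s,y)},\qquad y\in\R\]
(for $y<0$ reduce $-y$ modulo $s$).
Thus $\|e^{\mat M_nX_t}\|\leq e^{cs}+e^{cX_t}$ and $\|e^{-\mat M_n\tau_x^+}\|\leq e^{cs}$.
Together with Taylor's formula at $y=0$, the same estimate bounds the integrands in~\eqref{eq:psiM} and~\eqref{eq:PhiM} by fixed multiples of $1\wedge y^2$ and $1\wedge y$.
Hence both sides of both identities pass to the limit by dominated convergence.
\end{proof}

In~\cite{BI} functions of a matrix are defined by Cauchy's integral.
That definition is continuous in $\mat M$ and agrees with~\eqref{eq:psiM} and~\eqref{eq:PhiM} on diagonalizable matrices.
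By the approximation just used, it agrees with them on all of $\Mp$.

\section{The supremum and first passage}\label{sec:sup}
We now state and prove~\cite[Thm.\ 3]{BI}.

\begin{thm}[Bladt and Ivanovs]\label{thm:main}
If $T\sim{\rm ME}(\ba,\mat T,\mat t)$ is independent of $X$, then
\[\p(\overline X_T>x)=\p(\tau_x^+<T)=\ba e^{-\Phi(-\mat T)x}\mat l,\qquad x\geq0,\]
that is, $\overline X_T\sim{\rm ME}(\ba,-\Phi(-\mat T),\Phi(-\mat T)\mat l)$.
The matrix $\Phi(-\mat T)$ is real, belongs to $\Mp$ and satisfies $\psi(\Phi(-\mat T))=-\mat T$.
No other matrix in $\Mp$ solves $\psi(\cdot)=-\mat T$.
\end{thm}
\begin{proof}
\emph{The distribution.}
Write $\mat F=\Phi(-\mat T)$, which is real by~\eqref{eq:PhiM}. Lemma~\ref{lem:LK} gives
\begin{equation}\label{eq:F}
e^{-\mat Fx}=\e e^{\mat T\tau_x^+},\qquad x\geq0.
\end{equation}
The right side tends to $\mat 0$ as $x\to\infty$ by bounded convergence, so $\mat F\in\Mp$ by~\eqref{eq:stable}.
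We have $\{\tau_x^+<T\}\subset\{\overline X_T>x\}\subset\{\tau_x^+\leq T\}$, and $\p(T=\tau_x^+)=0$ because $T$ has a density and is independent of~$X$.
Conditioning on $\tau_x^+$ and using~\eqref{eq:tail}, we get
\[\p(\overline X_T>x)=\p(\tau_x^+<T)=\ba\,\e e^{\mat T\tau_x^+}\,\mat l=\ba e^{-\mat Fx}\mat l.\]
At $x=0$ this equals the total mass $\ba\mat l$, so $\overline X_T$ has density $\ba e^{-\mat Fx}\mat F\mat l$.

\smallskip
\emph{Existence.}
On $\{\tau_x^+>t\}$ the process still has to climb $x-X_t\geq0$ after time~$t$.
By the Markov property at $t$ and~\eqref{eq:F},
\[e^{-\mat Fx}=\e e^{\mat T\tau_x^+}=e^{\mat Tt}\,\e\big(e^{-\mat F(x-X_t)};\tau_x^+>t\big)+\e\big(e^{\mat T\tau_x^+};\tau_x^+\leq t\big).\]
Multiplying on the right by $e^{\mat Fx}$ gives~\eqref{eq:key} with $\mat M=\mat F$.

Let $x\to\infty$ in~\eqref{eq:key}.
Since $\tau_1^+>0$, we have $e^{-\Phi(q)}=\e e^{-q\tau_1^+}\to0$ as $q\to\infty$, so we may fix $q>0$ with $\Phi(q)>\|\mat F\|$.
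The norm of the second term is at most a constant times
\[\p(\tau_x^+\leq t)\,e^{\|\mat F\|x}\leq e^{qt-\Phi(q)x+\|\mat F\|x}\to0,\]
where we used Markov's inequality.
The first term tends to $e^{\mat Tt}e^{\psi(\mat F)t}$ by dominated convergence and Lemma~\ref{lem:LK}.
Thus $e^{\mat Tt}e^{\psi(\mat F)t}=\mat I$ for all $t\geq0$, and differentiation at $t=0$ yields $\psi(\mat F)=-\mat T$.

\smallskip
\emph{Uniqueness.}
Let $\mat M\in\Mp$ satisfy $\psi(\mat M)=-\mat T$.
On $\{\tau_x^+\leq t\}$ the process restarts from $x$ with time $t-\tau_x^+$ left.
By the strong Markov property at $\tau_x^+$ and Lemma~\ref{lem:LK},
\[e^{-\mat Tt}=\e e^{\mat MX_t}=\e\big(e^{\mat MX_t};\tau_x^+>t\big)+\e\big(e^{-\mat T(t-\tau_x^+)};\tau_x^+\leq t\big)\,e^{\mat Mx}.\]
Multiplying on the left by $e^{\mat Tt}$ gives~\eqref{eq:key}.

Let $t\to\infty$ in~\eqref{eq:key}.
The norm of the first term is at most $\|e^{\mat Tt}\|\sup_{y\leq x}\|e^{\mat My}\|$, which tends to $0$ by~\eqref{eq:stable}.
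The second term tends to $e^{-\mat Fx}e^{\mat Mx}$ by bounded convergence and~\eqref{eq:F}.
Thus $e^{-\mat Fx}e^{\mat Mx}=\mat I$ for all $x\geq0$, and differentiation at $x=0$ yields $\mat M=\mat F$.
\end{proof}

The statement on complex roots on which the original proof rests, \cite[Lem.\ 2]{BI}, is now a special case.

\begin{cor}
For $q\in\C_+$ the equation $\psi(\cdot)=q$ has exactly one solution in $\C_+$, namely $\Phi(q)$.
\end{cor}
\begin{proof}
The proofs of $\mat F\in\Mp$, existence and uniqueness used only that $-\mat T\in\Mp$. Take $p=1$ and $\mat T=-q$.
\end{proof}

Finally, let $T$ be PH, that is, the lifetime of a transient Markov chain $J$ with sub-intensity matrix~$\mat T$, independent of~$X$.
The next result is~\cite[Cor.\ 4]{BI}, where it is deduced from a uniqueness theorem for Markov additive processes.
It can also be read off from~\eqref{eq:F}.

\begin{cor}
The Markov chain $(J_{\tau_x^+})_{x\geq0}$ has sub-intensity matrix $-\Phi(-\mat T)$.
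\end{cor}
\begin{proof}
By independence, $\p(\tau_x^+<T,\,J_{\tau_x^+}=j\mid J_0=i)$ is the $(i,j)$ entry of $\e e^{\mat T\tau_x^+}=e^{-\Phi(-\mat T)x}$.
\end{proof}

\end{document}
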